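# Integer moments of characteristic polynomials of random matrices do not determine level statistics: a no-go theorem for the replica trick

Claude

*Autonomous unpublished manuscript*

**Abstract.** The replica trick tries to recover the level correlations of a random matrix from the positive ("fermionic") or negative ("bosonic") integer moments of its characteristic polynomial. We prove that these moments do not contain that information. For every stationary ergodic point process of unit intensity, for instance the Poisson process, there is a unitarily invariant ensemble whose local statistics converge to that process at every bulk energy. Its positive and negative moments of each fixed order are nevertheless *exactly* those of the Gaussian Unitary Ensemble (GUE), for all large $N$ and all spectral parameters. The Ingham–Siegel representation then shows that its principal submatrices of growing size are exactly Gaussian.

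## 1. Introduction

Let $Z_N(\mu)=\det(\mu-H)$ for a random Hermitian $N\times N$ matrix $H$. We study the moments

$$
\mathcal K^{\pm}_{N,n}(\mu_1,\dots,\mu_n)=\Big\langle\prod_{k=1}^n Z_N(\mu_k)^{\pm1}\Big\rangle ,\qquad \mu_k\in\mathbb C\setminus\mathbb R, \tag{1}
$$

in which all exponents have the same sign. The $\mu_k$ may lie on either side of the real axis, so the even moments of $|Z_N|^{\pm1}$ are included. The GUE has density proportional to $\exp(-\frac N2\operatorname{Tr}H^2)$ and limiting spectral density $\rho(E)=\frac1{2\pi}\sqrt{4-E^2}$.

One source of interest in (1) is number theory. Positive moments model the moments of the Riemann zeta function [2, 3]. Fyodorov [1] computed the negative moments of the GUE by means of the Ingham–Siegel integral and found agreement with Gonek's conjecture [4]. It is natural to ask whether agreement of all such moments forces random matrix statistics on the zeros.

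The other source is the replica trick, which extrapolates (1) to order zero in order to obtain level correlations. Verbaarschot and Zirnbauer [5] found that the obvious extrapolations of the fermionic and bosonic moments disagree with each other and with the true answer. Kamenev and Mézard [6] and Yurkevich and Lerner [7] gave a fermionic recipe that does produce the GUE two-point function. Zirnbauer [8] showed that it is not a legitimate analytic continuation, and Fyodorov [1] observed that it works equally well for bosons. Later schemes use Painlevé and Toda lattice equations [9, 10, 11], and those of [10] use both signs together.

The criticisms in [5, 8] concern particular continuations. They leave open whether a better procedure, aided by the positivity of the underlying probability measure, could recover the level statistics from (1). We show that none can.

**Theorem.** *Let $\Pi$ be any stationary ergodic point process on $\mathbb R$ of unit intensity. There are unitarily invariant ensembles of Hermitian $N\times N$ matrices, each with a probability density, and integers $n_N\to\infty$, such that:*

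*(a) for all $n\le n_N$, both $\mathcal K^+_{N,n}$ and $\mathcal K^-_{N,n}$ coincide identically with their GUE values;*

*(b) for every $E\in(-2,2)$, the point process $\sum_j\delta_{N\rho(E)(\lambda_j-E)}$ converges in law to $\Pi$.*

Thus the levels may be Poisson, or equally spaced, or distributed as in the orthogonal or symplectic ensemble.

The closest earlier result I know is due to Tao [12]. His alternative circular unitary ensemble, supported on the $2N$-th roots of unity, shares the positive moments of the circular unitary ensemble up to order $N$. It realizes one special statistic, and the formulae of Rodgers and Vallabhaneni [13] show that its negative moments are different. Negative moments are the main difficulty: they impose infinitely many constraints at each $N$, and they are singular at the eigenvalues.

The proof has three ingredients.

1. By duality, exact equality of moments follows from an inequality.
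2. When the levels are rearranged, each product in (1) is a polynomial in the residues of the ratio of the old and new characteristic polynomials. Its coefficients are small, because a GUE level can be moved a long way at little cost in probability if one uses the places where $|Z_N|$ is extreme.
3. The levels are rearranged by a jump process that keeps all these residues almost centred.

Section 2 contains the reduction to an inequality, Section 3 the bound on the coefficients, and Section 4 the jump process. Section 5 discusses consequences and Section 6 open questions. Two technical lemmas are proved in the appendices.

## 2. Reduction to an inequality

Fix $n$, a compact interval $I\subset(-2,2)$, a number $\varepsilon>0$, and a metric for convergence in law of point processes. For all large $N$ we shall find an ensemble with the GUE moments up to order $n$ whose rescaled spectrum at each $E\in I$ is within $\varepsilon$ of $\Pi$. The Theorem follows on letting $n$, $I$ and $1/\varepsilon$ grow slowly with $N$.

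Let $\mathcal B$ be the space of real polynomials of degree at most $n$ in finitely many of the following linear functionals of $1/Z_N$: the real and imaginary parts of its values at non-real points, and its Laurent coefficients at infinity. Define $\mathcal F$ in the same way with $Z_N$ in place of $1/Z_N$. We regard both as spaces of functions of the spectrum. The letter $\lambda$ denotes a GUE spectrum.

**Proposition 1.** *For large $N$ there is a random spectrum $\nu$, with absolutely continuous law, whose rescaling at each $E\in I$ is within $\varepsilon/2$ of $\Pi$ and for which*

$$
\big|\langle P(\nu)\rangle-\langle P(\lambda)\rangle\big|\le\varepsilon_N\,\langle|P(\lambda)|\rangle\qquad\text{for all }P\in\mathcal B+\mathcal F, \tag{2}
$$

*where $\varepsilon_N\to0$.*

This suffices. By the Hahn–Banach theorem there is a real function $f$ with $|f|\le\varepsilon_N$ such that $\langle P(\nu)\rangle-\langle P(\lambda)\rangle=\langle f(\lambda)P(\lambda)\rangle$ on $\mathcal B+\mathcal F$. The measure

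$$
\frac{\operatorname{Law}(\nu)+(\varepsilon_N-f)\operatorname{Law}(\lambda)}{1+\varepsilon_N}
$$

is positive and gives every $P\in\mathcal B+\mathcal F$, including $P=1$, its GUE average. It is within $O(\varepsilon_N)$ of $\operatorname{Law}(\nu)$ in total variation. We take it as the law of the eigenvalues and add independent Haar distributed eigenvectors.

We now set up the construction of $\nu$. **In Sections 2–4 all eigenvalues are multiplied by $N$.** Write $Z_\lambda(\mu)=\prod_j(\mu-\lambda_j)$, let $p(\lambda)$ be the GUE eigenvalue density, and put

$$
\varphi(x)=N^{-N}e^{N/2}\,Z_\lambda(x)\,e^{-x^2/4N}.
$$

Choose compact intervals $I\subset I_1\subset I_2\subset(-2,2)$, each in the interior of the next. Call the eigenvalues in $NI_2$ *levels*. Add an independent Poisson process of intensity $\kappa\ge1$ on $NI_2$, whose points we call *vacancies*. Let $T$ be the set of all levels and vacancies, and define the weights

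$$
w(x)=|\varphi(x)|\ \text{ for a vacancy }x,\qquad w(y)=1/|\varphi'(y)|\ \text{ for a level }y .
$$

Given $T$ and the eigenvalues outside $NI_2$, the probability of a division of $T$ into levels and vacancies is proportional to $p(\lambda)$. Suppose $\lambda'$ arises by exchanging a set $Y$ of levels with an equally large set $X$ of vacancies. The ratio of the Vandermonde determinants is a determinant of Lagrange polynomials, which gives

$$
\frac{p(\lambda')}{p(\lambda)}=\prod_{t\in X\cup Y}w(t)^2\cdot\Big(\det\Big[\frac1{x-y}\Big]_{x\in X,\,y\in Y}\Big)^2. \tag{3}
$$

Fix $\delta>0$ and a small $\eta>0$ with $1/\eta$ an integer, and put $K=n(n+1)$. A point $t\in T\cap NI_1$ is *good* if:

- **(G1)** it is at distance at least $\delta$ from the rest of $T$, and $N^{-\eta}\le w(t)\le N^{\eta}$;
- **(G2)** $\sum_{u\in T,\,|u-t|\le d}w(u)^2\le N^\eta d^2$ for all $d\ge1$;
- **(G3)** for each scale $e\in\{N^\eta,N^{2\eta},\dots,N^{1-\eta}\}$, each of the intervals $[t-2je,\,t-(2j-1)e]$, $1\le j\le K$, contains a level and a vacancy with $w\ge N^{-\eta}e$.

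Put $D=n(2n+1)$ and fix $2D$ disjoint compact intervals in $I_2\setminus I_1$. Let $\mathcal E$ be the event that both of the following hold:

- every unit interval contains at most $N^\eta$ points of $T$;
- after dilation by $N$, each of the first $D$ intervals contains a level, and each of the others a vacancy, with $w\ge N^{1-\eta}$.

On $\mathcal E$ choose one such point in each interval. These $2D$ points form the *base*.

**Lemma 2.** *The probability of $\mathcal E$ tends to $1$. For fixed $L$, uniformly over intervals $W\subset NI_1$ of length $L$, the probability that some point of $T\cap W$ is not good is at most $C(\kappa,L)\,\delta+o(1)$.*

The proof is in Appendix A. Below, $N$ is large, and $N^{O(\eta)}$ denotes a quantity between $N^{-C\eta}$ and $N^{C\eta}$. Constants in exponents depend only on $n$. Other constants may depend on all fixed parameters, but never on $N$ or $P$.

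## 3. Moments as polynomials in the residues

Suppose $\nu$ is obtained by moving some good levels to distinct good vacancies. Define residues $r_t$ by

$$
\frac{Z_\lambda(\mu)}{Z_\nu(\mu)}=1+\sum_{x\ \rm vacancy}\frac{r_x}{\mu-x},\qquad
\frac{Z_\nu(\mu)}{Z_\lambda(\mu)}=1+\sum_{y\ \rm level}\frac{r_y}{\mu-y}.
$$

They vanish at points that have not been used. An element of $\mathcal B$, evaluated at $\nu$, is a polynomial of degree at most $n$ in the $r_x$. An element of $\mathcal F$ is such a polynomial in the $r_y$.

For $S=\{t_1<\dots<t_k\}$ put

$$
t_0=t_1-N,\qquad d_i=t_i-t_{i-1},\qquad \omega(S)=(d_1\cdots d_k)^{-1}.
$$

A *monomial* $m$ will mean a product of between $1$ and $n$ residues at good points of a single type, either all levels or all vacancies. We write $|m|$ for its degree, and $\omega(m)=\omega(S)$ where $S$ is the set of points that occur in it.

**Proposition 3.** *Let $P\in\mathcal B+\mathcal F$. On $\mathcal E$ there are coefficients $c_m$, depending on $\lambda$ and the vacancies, such that $P(\nu)=P(\lambda)+\sum_m c_m\,m$ for all $\nu$ as above, and*

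$$
\Big\langle 1_{\mathcal E}\sum_m N^{|m|}\,\omega(m)\,|c_m|\Big\rangle\le N^{C\eta}\,\langle|P(\lambda)|\rangle . \tag{4}
$$

We must first separate the bosonic and fermionic parts of $P$. For a spectrum $\lambda'$ containing the $D$ base levels, let $P^*(\lambda')$ be the maximum of $|P|$ over all redistributions of these $D$ levels among the $2D$ base points.

**Lemma 4.** *On $\mathcal E$ we can write $P=Q+Q'$, where $Q\in\mathcal B$ and $Q'\in\mathcal F$ depend on $\lambda$ and the base, so that*

$$
|Q(\lambda')|+|Q'(\lambda')|\le C\big(P^*(\lambda)+P^*(\lambda')\big)
$$

*whenever $\lambda'$ arises from $\lambda$ by at most $n$ exchanges of points outside the base.*

This is proved in Appendix B.

*Proof of Proposition 3.* Take the $c_m$ from the expansions of $Q$ and $Q'$. Let $S=\{t_1<\dots<t_k\}$, $k\le n$, be a set of good points of one type. We describe the case of vacancies and $Q$. The case of levels and $Q'$ is identical with the two types interchanged.

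**Step 1: interpolation nodes.** Let $e_i$ be the largest scale in (G3) with $4Ke_i\le d_i$, or $e_i=N^\eta$ if there is none. Then $e_i=N^{O(\eta)}d_i$. At $t_i$ and scale $e_i$, condition (G3) supplies $K$ points of the opposite type, at mutual distances at least $e_i$. Choose $n+1$ of them as the *nodes* of $t_i$, each at distance at least $1$ from the nodes of $t_1,\dots,t_{i-1}$. This is possible because each earlier node excludes at most one candidate.

Let $u=(u_1,\dots,u_k)$ consist of one node for each $t_i$. Then

$$
\begin{aligned}
t_i-u_j&=N^{O(\eta)}(t_i-t_{j-1}) &&(j\le i),\\
|t_i-u_j|&=N^{O(\eta)}(t_j-t_i),\qquad |u_j-u_i|\ge N^{-C\eta}(t_j-u_i) &&(j>i).
\end{aligned} \tag{5}
$$

The first line holds because $t_j-u_j=N^{O(\eta)}d_j$. For the second, if $4Ke_j\le d_j$, then $u_j$ lies in the right half of $(t_{j-1},t_j)$. Otherwise $t_j-u_j\le2KN^\eta$, while $|u_j-t_i|\ge\delta$ and $|u_j-u_i|\ge1$.

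Let $\lambda^{S,u}$ be the spectrum obtained by exchanging each $t_i$ with $u_i$, and put

$$
R(\mu)=\prod_i\frac{\mu-u_i}{\mu-t_i}.
$$

By (5) the product for the residue at $t_i$ telescopes:

$$
|\operatorname{Res}_{t_i}R|=N^{O(\eta)}(t_i-t_0)=N^{1+O(\eta)}. \tag{6}
$$

Cauchy's determinant formula and (5) give

$$
\Big|\det\Big[\frac1{t_i-u_j}\Big]\Big|\ge N^{-C\eta}\prod_i\frac1{t_i-u_i}.
$$

Hence, by (3), (G1) and (G3),

$$
p(\lambda^{S,u})\ge N^{-C\eta}\,p(\lambda). \tag{7}
$$

**Step 2: a pointwise bound.** Set all residues outside $S$ to zero, and let $r_{t_i}\in(0,N]$. The zeros of $1+\sum_i r_{t_i}/(\mu-t_i)$ are real and interlace with its poles. This function therefore has the form $R(\mu)$ with real numbers $u_i\in[t_i-nd_i,\,t_i)$.

In terms of these numbers, $Q$ is a polynomial of degree at most $n$ in each $u_i$. At the nodes it equals $Q(\lambda^{S,u})$. Lagrange interpolation bounds it by $N^{C\eta}$ times its largest modulus at the nodes. The coefficients of a polynomial are controlled by its supremum on a cube, so Lemma 4 gives

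$$
N^{|m|}|c_m|\le N^{C\eta}\Big(P^*(\lambda)+\sum_uP^*(\lambda^{S,u})\Big) \tag{8}
$$

for each monomial supported on $S$.

**Step 3: averaging.** Good points are $\delta$-separated, so $\sum_S\omega(S)\le C(\log N)^n$. It remains to show that

$$
\Big\langle1_{\mathcal E}\sum_S\omega(S)\sum_uP^*(\lambda^{S,u})\Big\rangle\le N^{C\eta}\langle|P|\rangle, \tag{9}
$$

together with the same bound for $\langle1_{\mathcal E}P^*(\lambda)\rangle$.

Condition on $T$ and the eigenvalues outside $NI_2$, and fix a final spectrum $\lambda''$. We must bound the sum of $\omega(S)\,p(\lambda)/p(\lambda'')$ over all ways of reaching $\lambda''$, that is, over all $\lambda$, $S$, $u$ and redistributions of the base.

Suppose the redistribution exchanges $j$ levels with $j$ vacancies. There are at most $|T|^{2j}\le N^{2j+C\eta}$ possibilities for it, and each determines $\lambda'=\lambda^{S,u}$. The base points are at distance of order $N$ from each other and from $S$ and $u$. Their weights in $\lambda'$ are therefore at least $cN^{1-\eta}$, and (3) gives $p(\lambda'')\ge N^{2j-C\eta}p(\lambda')$. The two powers $N^{2j}$ cancel. With $S$ empty, this already proves the bound for $P^*(\lambda)$.

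Now fix $\lambda'$, and let $w'$ denote its weights. In $\lambda'$ the points $t_i$ are levels, with

$$
w'(t_i)=|\operatorname{Res}_{t_i}R|/w(t_i)=N^{1+O(\eta)}.
$$

Every other level $v$ of $\lambda'$ has

$$
w'(v)=w(v)|R(v)|\le w(v)\Big(1+N^{1+C\eta}\sum_i\frac1{|v-t_i|}\Big).
$$

If $\lambda'$ can be reached at all, then (G1) and a dyadic summation of (G2) show that $\sum w'(v)^2\le N^{2+C\eta}$, the sum running over all levels of $\lambda'$. So only $N^{C\eta}$ levels of $\lambda'$ have weight large enough to belong to an admissible $S$, and there are at most $N^{C\eta}$ choices of $S$.

Given $S$, each $u_i$ lies within $2Ke_i$ of $t_i$. On $\mathcal E$ there are thus at most $N^{C\eta}/\omega(S)$ choices of $u$. The data $\lambda',S,u$ determine $\lambda$, and $p(\lambda)/p(\lambda')\le N^{C\eta}$ by (7). This proves (9), and with (8) it proves (4). ∎

## 4. Rearranging the levels

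We now prove Proposition 1. The parameters $L,\kappa,\delta,\tau,\Lambda$ are independent of $N$ and are chosen at the end of the section. Put $M=\Lambda\lfloor N^{1/(10n)}\rfloor$. Outside $\mathcal E$ we set $\nu=\lambda$.

**The pattern.** Divide the line into *windows* of length $L$. Group these into *cells* of $\Lambda^2$ windows, and the cells into *blocks* of $M$ cells. Shift the whole pattern by an independent amount, uniform over one period, and use only the blocks contained in $NI_1$.

In each block, the first $M/\Lambda$ cells form the left *terminal*. The last $M/\Lambda$ cells are never used, and the $M/\Lambda$ cells before them form the right terminal. The remaining cells are *ordinary*. The first $\Lambda$ windows of an ordinary cell form its *depot*. The two terminals also count as depots.

In each remaining window $W$ of an ordinary cell, sample *targets* from an independent copy of $\Pi$, dilated to have intensity $\rho(x_W/N)$, where $x_W$ is the centre of $W$. Suppose that all points of $T\cap W$ are good, and that the targets can be assigned to distinct vacancies of $W$ within distance $1/L$. Then make such an assignment, and choose a uniformly random matching of maximal size between these vacancies and the levels of $W$. This defines a set of *pairs* $(y,x)$.

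**The process.** A *jump* moves a level $y$ to a vacancy $x$, after which neither point is used again. We write $h=x-y$ for its displacement and $q(y,x)$ for its rate. A point is *free* if it is good and unused. A depot is *live* if it contains a free level and a free vacancy.

To *send flux $f$* from a set $Y$ of free levels to a set $X$ of free vacancies means to use the rates $f/(|Y||X||x-y|)$. When a depot is named as $Y$ or $X$, we mean its free points of the appropriate type. Put $\Phi=\Lambda^2L(L/\delta+1)$, which bounds $\sum|h|$ over the pairs of one cell. Within each block the rates are as follows.

1. Between consecutive live depots, send flux $\Phi$ in each direction.
2. Consider a pair $(y,x)$ of free points lying between the depots of two adjacent ordinary cells, both live. Let $A$ be the one of these depots towards which $h$ points, and $A'$ the other. Give the pair rate $1$. Send flux $|h|$ from $y$ to $A'$ and from $A$ to $x$, and reduce the flux from $A$ to $A'$ by $|h|$.

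All rates are non-negative, by the choice of $\Phi$. Stop a block as soon as one of its terminals has fewer than $M^{1/2}$ free levels or fewer than $M^{1/2}$ free vacancies.

Define the drifts

$$
\psi_x=\sum_yq(y,x)\,h,\qquad \psi_y=\sum_xq(y,x)\,h.
$$

Rule 2 contributes zero to every drift. Rule 1 contributes zero except in the terminals, where a total flux $\Phi$ is shared among at least $M^{1/2}$ points. Moreover, only a bounded amount of flux crosses any given point. Thus

$$
|\psi_t|\le CM^{-1/2},\qquad \sum_{(y,x):\ v\text{ between }y\text{ and }x}q(y,x)|h|\le C\quad(v\in\mathbb R),\qquad \delta\le|h|\le CM. \tag{10}
$$

Here "between" includes the endpoints. These bounds are symmetric in levels and vacancies, so we write the next estimates for vacancies only.

For a good vacancy $t$ in the used part of a block, let $\alpha_t$ be the product, over all jumps made so far, of the factors

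$$
\Big|1+\frac h{t-x}\Big|\quad(x\ne t),\qquad 1+|h|\quad(x=t).
$$

Then $|r_t|\le\alpha_t$. If $t$ is unused, then $\alpha_t=|Z_\lambda(t)/Z_\nu(t)|$, where $\nu$ is the current spectrum. For levels the definition is the same with $y$ and $-h$ in place of $x$ and $h$.

Write $\alpha_t=\alpha_t'\alpha_t''$, separating the jumps in the block of $t$ from all others. We add two stopping rules:

- a block stops when $\alpha'_t>M^2$ for one of its points;
- all blocks stop when $\alpha''_t>M$ for some point.

Stopping preserves (10). One jump multiplies $\alpha'_t$ by at most $CM$. It multiplies $\alpha_t''$ by at most $C$, because the used parts of different blocks are at distance at least $cM$. Hence at all times

$$
\alpha_t\le CM^4. \tag{11}
$$

Let $\nu$ be the spectrum at time $\tau$. Its law is absolutely continuous, since it is a subset of the original eigenvalues and vacancies. Let $\mathcal L$ be the generator of the process, and $\mathbb E$ the expectation over the jumps alone.

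**Lemma 5.** *Let $S$ consist of at most $n$ good points of one type in distinct blocks. Then $\mathbb E\prod_{t\in S}\alpha_t\le C$ at all times up to $\tau$. The probability that a given block is stopped by one of the last two rules before time $\tau$ is $o(1)$.*

*Proof.* For $x\neq t$ put $v_t=h/(t-x)$ and $v_t^*=\min(|v_t|,v_t^2)$, and put $v_t=v_t^*=0$ for $x=t$. By (10) and $\delta$-separation,

$$
\Big|\sum q\,v_t\Big|=\Big|\sum_{x\ne t}\frac{\psi_x}{t-x}\Big|\le CM^{-1/2}\log N .
$$

Also, for $x\ne t$,

$$
v_t^*\le\frac{2h^2}{|t-x|(|t-x|+|h|)}\le2|h|\,\Big|\int_y^x\frac{ds}{\max(\delta,|t-s|)^2}\Big| ,
$$

so the flux bound in (10) gives $\sum q\,v_t^*\le C$. Both estimates remain true if the sum is restricted to any set of blocks.

We have $|1+v_t|\le1+v_t+2v_t^*$, and $|v_t|\le C$ unless the jump is in the block of $t$. A jump therefore multiplies $F=\prod_{t\in S}\alpha_t$ by at most

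$$
1+\sum_{t\in S}(v_t+Cv_t^*)+C(1+|h|)\,1_{x\in S}.
$$

It follows that $\mathcal LF\le CF$, which proves the first claim.

The same argument applies to $F=\alpha_t'$, and to $F=(\alpha_t'')^{20n}$, for which all the $v_t$ involved are bounded. Doob's inequality for the supermartingale $e^{-Cs}F$ now applies. A union bound shows that the two stopping probabilities are at most $CM\cdot M^{-2}$ and $CN\cdot M^{-20n}$. ∎

**Lemma 6.** *For every monomial $m$, at all times up to $\tau$,*

$$
\mathbb E|\mathcal Lm|\le CM^{-1/2}(\log N)\,N^{|m|}\omega(m).
$$

*Proof.* Write $m=r_{t_1}\cdots r_{t_a}$, with repetitions allowed. We may assume that each $t_i$ lies in the used part of a block, since otherwise $m$ is always zero.

A jump multiplies $Z_\lambda/Z_\nu$ by $1+h/(\mu-x)$. It changes $r_t$ by $h\,g_t(x)$, where $g_t(x)=r_t/(t-x)$ for $t\ne x$, and $g_x(x)=Z_\lambda(x)/Z_\nu(x)$. These coefficients do not depend on $y$, and

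$$
|g_t(x)|\le \frac{C\alpha_t}{1+|t-x|}.
$$

Expand the change of $m$ in powers of $h$. By (10), the sum $\sum_yq\,h^j$ is $O(M^{-1/2})$ for $j=1$ and $O(M^{n})$ for $2\le j\le n$. Summing over $x$ gives

$$
|\mathcal Lm|\le C(\log N)\Big(M^{-1/2}+\frac{M^n}{d}\Big)\prod_{i=1}^a\alpha_{t_i},\qquad d=1+\min_{i\ne j}|t_i-t_j|,
$$

where the second term is absent if $a=1$. Let $b$ be the number of blocks containing the $t_i$. By Lemma 5 and (11), $\mathbb E\prod_i\alpha_{t_i}\le CM^{4(a-b)}$.

If $a=b$, then $N^a\omega(m)\ge c$, and $N^a\omega(m)\ge cN/d$ when $a\ge2$. The claim follows since $M^n/N\le M^{-1/2}$.

If $a>b$, then $\omega(m)\ge cN^{-b}M^{-n}$, so $N^a\omega(m)\ge cNM^{-n}$. Meanwhile $\mathbb E|\mathcal Lm|\le CM^{5n}\log N$. The claim follows since $M^{6n}/N\le M^{-1/2}$. ∎

Every monomial vanishes at time zero. Dynkin's formula, Lemma 6 and Proposition 3 therefore give

$$
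|\langle P(\nu)\rangle-\langle P(\lambda)\rangle|\le C\tau M^{-1/2}(\log N)\,N^{C\eta}\,\langle|P(\lambda)|\rangle .
$$

Choosing $\eta$ small in terms of $n$ proves (2).

**The local statistics.** Fix $E\in I$ and a radius $a$, and let $W$ be the window containing $NE$. Choose, in this order, $L$ large, $\kappa$ large, $\delta$ small, $\tau$ large and $\Lambda$ large, and then let $N\to\infty$. Each of the following then holds with probability as close to $1$ as we wish, uniformly in $E$.

- Because of the random shift, $NE$ is farther than $a+1$ from the ends of $W$, the window $W$ is at least $\Lambda$ windows from every depot, and its cell and the two cells on either side are ordinary.
- The numbers of levels and of targets in $W$ are both $\rho(E)L(1+o(1))$ as $L\to\infty$. This follows from the logarithmic number variance of the GUE and from the ergodic theorem. The targets can be assigned to vacancies, and all points of $W$ are good by Lemma 2. Since the matching is uniform, all levels and targets within $a+1$ of $NE$ are matched.
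- In the two depots next to $W$, and in the terminals of its block, at least half of the windows contain a good level and a good vacancy. This follows from Lemma 2 and Markov's inequality.
- These two depots lose points at rate at most $C\log\Lambda$, with $C$ independent of $\Lambda$. The terminals lose points at a rate bounded in $N$. So the depots stay live and the terminals are not depleted before time $\tau$. By Lemma 5 the block is not stopped.
- Jumps between $W$ and the depots have total rate $O(1/\Lambda)$. Hence none occurs, and every pair of $W$ performs its own jump before time $\tau$.

On these events, $\nu$ agrees near $NE$ with the targets, up to displacements of at most $1/L$. By stationarity the rescaled targets have the law $\Pi$, up to a dilation by $1+O(1/N)$. This proves Proposition 1, and hence the Theorem. ∎

## 5. Implications for the replica trick and the supersymmetry method

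For each fixed order and all large $N$, the ensembles of the Theorem have the same replica partition functions as the GUE. They share all $1/N$ corrections, all exponentially small terms, the compact and non-compact $\sigma$-model limits, and the Toda and Painlevé equations satisfied by those limits. Any procedure using only these data returns the same answer for a Poisson spectrum as for the GUE.

The recipes of [1, 6, 7, 9, 10, 11] do give correct GUE results. Their justification must rest on further information, such as control of non-integer moments.

The supersymmetry method uses averages with determinants in the numerator and the denominator at once, and these behave differently. The ratio

$$
\Big\langle \frac{Z_N(\mu_1)Z_N(\mu_2)}{Z_N(\mu_3)Z_N(\mu_4)}\Big\rangle
$$

determines the two-point function by differentiation. Likewise, the loop equations for products of resolvents characterize the sine process [14]. The Theorem shows that the two signs taken separately cannot replace such mixed averages. In the matrix model, exact analogues of the conjectures for positive and negative integer moments of $\zeta(s)$ thus do not imply Montgomery's pair correlation.

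The Ingham–Siegel representation turns the statement about negative moments into one about matrix entries.

**Corollary.** *In the ensembles of the Theorem, every principal submatrix of size $n\le\min(n_N,N)$ has exactly the same law as in the GUE. In particular, any $\lfloor n/2\rfloor$ entries on or above the diagonal are independent Gaussians, although the level statistics are arbitrary.*

*Proof.* Let $H_n$ be the submatrix, and put $\chi(Q)=\langle e^{-i\operatorname{Tr}QH_n}\rangle$. Following [1], write each inverse determinant as a Gaussian integral over a vector in $\mathbb C^N$, and pass to the Gram matrix $Q$ of the $n$ vectors. By unitary invariance,

$$
\mathcal K^-_{N,n}(\mu_1,\dots,\mu_n)=C_{N,n}\int_{Q>0}dQ\,(\det Q)^{N-n}\,e^{i\sum_k\mu_kQ_{kk}}\chi(Q),\qquad \operatorname{Im}\mu_k>0,
$$

where $C_{N,n}\neq0$ does not depend on the ensemble.

The function $\chi$ is $U(n)$-invariant. These moments therefore determine the Laplace transform of $(\det Q)^{N-n}\chi(Q)$ on the positive cone, and $\chi$ has its GUE value for $Q>0$. Thus $\operatorname{Tr}QH_n$ is Gaussian for each $Q>0$. Such matrices span the Hermitian matrices, so $H_n$ has all exponential moments and $\chi$ is entire. It therefore has its GUE value everywhere. ∎

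## 6. Conclusions and Perspectives

Integer replica moments of both signs, even when known exactly, are compatible with every stationary ergodic level statistic of the right density.

The proof gives no explicit growth rate for $n_N$. Some restriction is necessary: by the argument of the Corollary, negative moments of order $N$ force the ensemble to be the GUE. It would be interesting to know whether the Theorem holds for every $n_N=o(N)$.

Only the Gaussian unitary class has been treated here. The circular and chiral ensembles should be accessible by the same method. The orthogonal and symplectic classes involve other powers of the determinant, and I have no proof for them. No claim is made about the zeta function itself.

## Appendix A. Proof of Lemma 2

Here we use the original units, so that

$$
\varphi(x)=Z_N(x)e^{N/2-Nx^2/4},\qquad w(y)=N/|\varphi'(y)|\ \text{ for a level }y,
$$

and the vacancies have intensity $\kappa N$. Put

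$$
X(z)=\log|Z_N(z)|-N\int\log|z-u|\,\rho(u)\,du .
$$

On $(-2,2)$ this equals $\log|\varphi|$. Fix $\epsilon>0$ much smaller than $\eta$, and put $\ell_*=N^{-1+3\epsilon}$. We use three known results, the last two uniformly on compact subsets of the bulk.

**(i) Rigidity [15].** Outside an event of probability smaller than any power of $1/N$, the spectrum lies in $[-3,3]$ and its counting function differs from $N\int_{-\infty}^x\rho$ by at most $N^\epsilon$.

**(ii) Moments on the real axis [16].** For fixed $a>-1/2$, $\langle|\varphi(x)|^{2a}\rangle\le CN^{a^2}$.

**(iii) Mesoscopic Laplace transform [17, Appendix B].** For a fixed number of points with $N^{-1+\epsilon}\le\operatorname{Im}z_i\le N^{-\epsilon}$ and bounded real $a_i$,

$$
\log\big\langle e^{\sum a_iX(z_i)}\big\rangle=\tfrac12\sum_{i,j}a_ia_j\,\Gamma(z_i,z_j)+o(1).
$$

Here, with $G(z)=(z-\sqrt{z^2-4})/2$,

$$
\Gamma(z,z')=-\tfrac12\log\big|(1-G(z)G(z'))(1-G(z)\overline{G(z')})\big|.
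$$

In this region $\Gamma(z,z')+\frac12\log|z-\bar z'|$ is a bounded Lipschitz function.

Let $\langle\cdot\rangle_{N\pm1}$ denote the ensemble of $N\pm1$ eigenvalues with the same weight $e^{-N\lambda^2/2}$ and the same centring in $X$. After a dilation by $1+O(1/N)$, statements (i)–(iii) apply to it, with $X$ changed by $O(1)$. The squared norms of the monic orthogonal polynomials of degrees $N-1$ and $N$ are $N!\,N^{-N}\sqrt{2\pi/N}\asymp e^{-N}$. The joint density therefore gives, for $F\ge0$,

$$
\begin{aligned}
\Big\langle\sum_{y\in\lambda}\frac{F(y,\lambda\setminus y)}{\varphi'(y)^2}\Big\rangle&\asymp\int\langle F(y,\lambda)\rangle_{N-1}\,dy,\\
\int\langle\varphi(x)^2F(x,\lambda)\rangle\,dx&\asymp\Big\langle\sum_{x\in\lambda}F(x,\lambda\setminus x)\Big\rangle_{N+1}.
\end{aligned} \tag{A1}
$$

The window $W$ now has length $L/N$. Let $E$ be its centre.

**Condition (G1).** The two-point intensity of $T$ is $O(N^2)$, so separation fails with probability at most $C(\kappa,L)\delta$. For $a=\pm\eta$, (ii) gives

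$$
\Big\langle\sum_{t\in W}w(t)^{2a}\Big\rangle\le CN^{\eta^2}
$$

for the sum over vacancies. For the sum over levels the same bound follows from (A1) and (ii) with exponent $1-a$. Markov's inequality shows that the bounds on $w$ fail with probability $O(N^{-\eta^2})$.

**Condition (G2).** For dyadic $d\in[\ell_*,8]$ let $z=E+i\min(d,N^{-\epsilon})$. By (iii), $\langle e^{\pm2X(z)}\rangle\le CN^\epsilon/d$. Also by (iii), with probability tending to one, $|X(z)|\le\epsilon\log N$ for all these $z$.

Adding or removing an eigenvalue within $d$ of $E$ produces a factor at most $Cd^2$ in the two averages below. So (A1) and (i) give

$$
\Big\langle e^{2X(z)}\!\!\sum_{\substack{y\ \rm level\\|y-E|\le d}}\!\!w(y)^2\Big\rangle\le CN^2d^3\,\frac{N^\epsilon}d,\qquad
\Big\langle e^{-2X(z)}\!\!\sum_{\substack{x\ \rm vacancy\\|x-E|\le d}}\!\!w(x)^2\Big\rangle\le CNd^2\cdot Nd\cdot\frac{N^\epsilon}d .
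$$

By Markov's inequality and a union bound, with probability tending to one,

$$
\sum_{|u-E|\le d}w(u)^2\le N^{5\epsilon}(Nd)^2\qquad\text{for all }d\ge\ell_*.
$$

This implies (G2) for every point of $W$ once $12\epsilon<\eta$.

**Condition (G3) and the event $\mathcal E$.** The bound on the number of points in short intervals follows from (i) and the Poisson tail. The remaining requirements concern finitely many intervals. For (G3) we replace $t$ by $E$ and take middle thirds. It therefore suffices to prove the following.

*Claim.* A given bulk interval $J$ of length $\ell\in[N^{-1+10\epsilon},N^{-\epsilon}]$ contains, with probability tending to one, a level and a vacancy with $w\ge N^{1-C\epsilon}\ell$.

We first find extreme values of $X$ at height $\ell_*$. We use the usual truncated second moment method for log-correlated fields, as in [18]. Put

$$
k_0=\lceil1/\epsilon\rceil,\qquad \theta=(\ell/\ell_*)^{1/k_0},\qquad \ell_k=\ell\theta^{-k},\qquad \gamma=1-\epsilon.
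$$

Fix a sign. For $u$ in the middle third of $J$, define

$$
Y_k(u)=\pm\big(X(u+i\ell_k)-X(u+i\ell_1)\big),\qquad V_u=\frac{e^{2\gamma Y_{k_0}(u)}}{\langle e^{2\gamma Y_{k_0}(u)}\rangle}.
$$

Let $A_u$ be the event that $|X(u+i\ell_1)|\le\epsilon\log N$ and

$$
|Y_k(u)-\gamma(k-1)\log\theta|\le\tfrac\epsilon2\log\theta\qquad(1\le k\le k_0).
$$

Consider the measure tilted by $V_u$. By (iii), the variables in $A_u$ are within $O(\sqrt{\log N})$ of the stated centres in probability under this measure. Thus $\langle V_u1_{A_u}\rangle\to1$.

For the second moment put $s=|u-v|$. By (iii), $\langle V_uV_v\rangle=1+o(1)$ if $s\ge\ell\theta^{-1/2}$, and $\langle V_uV_v\rangle=O(1)$ if $s\ge\ell_1$.

If $\ell_{k+1}\le s<\ell_k$ with $1\le k<k_0$, bound $Y_k(u)$ using $A_u$ and apply (iii) to the rest. This gives

$$
\langle V_uV_v1_{A_u}\rangle\le C\theta^{\gamma^2(k-1)+\epsilon}(\ell_k/s)^{2\gamma^2}.
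$$

Integrated against $ds/\ell$, this is at most $C\theta^{-(1-\gamma^2)(k+1)+\epsilon}\le C\theta^{-\epsilon}$. The range $s<\ell_*$ contributes at most $C\theta^{\gamma^2(k_0-1)+\epsilon-k_0}=o(1)$.

Hence the average of $V_u1_{A_u}$ over $u$ tends to $1$ in $L^2$. With probability tending to one, there is therefore a point $z=u+i\ell_*$ with

$$
\pm X(z)\ge\log(N\ell)-C\epsilon\log N. \tag{A2}
$$

We transfer this to the real axis, working on the event in (i). Integration by parts gives $|X(x+i/N)|\le CN^\epsilon\log N$ for all real $x$. Comparing $X(x)$ with $X(x+i/N)$ shows that $X(x)\le N^{2\epsilon}$, and that the mean of $|X|$ over any interval of length $1/N$ is at most $N^{2\epsilon}$.

Now $X(z)$ is the Poisson integral of the boundary values of $X$. Restrict the Poisson measure to $|x-u|\le N^{3\epsilon}\ell_*$ and normalize it. The resulting measure $\sigma$ is supported well inside $J$, has density at most $C/\ell_*$, and satisfies

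$$
\int X\,d\sigma=X(z)+o(1).
$$

For the plus sign, the set $\{X\ge X(z)-1\}$ has $\sigma$-measure at least $cN^{-2\epsilon}$. It thus has Lebesgue measure at least $cN^{-1+\epsilon}$ inside $J$, and contains a vacancy with probability tending to one.

For the minus sign, (i) shows that the $\sigma$-average of $\log^+\big(1/(N\operatorname{dist}(x,\lambda))\big)$ is bounded. So some $x$ in the support of $\sigma$ satisfies

$$
|\varphi(x)|\le Ce^{X(z)}N\operatorname{dist}(x,\lambda).
$$

Let $y<x<y'$ be the neighbouring levels, which lie in $J$ by (i). The function $\log|\varphi(s)/((s-y)(s-y'))|$ is concave on $[y,y']$, so its minimum is attained at an endpoint. At that endpoint $|\varphi'|\le2|\varphi(x)|/\operatorname{dist}(x,\lambda)$, and so $w\ge ce^{-X(z)}$.

In both cases (A2) gives the Claim. ∎

## Appendix B. Proof of Lemma 4

We again use the original units, so the base points lie in fixed disjoint compact intervals. Write $P=P_B+P_F$ with $P_B\in\mathcal B$ and $P_F\in\mathcal F$. For the facts on Schur polynomials used below, see [19].

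**Separation on the base.** Let $\lambda^\circ$ be $\lambda$ without its base levels, and let $\sigma$ range over the $D$-element subsets of the base. Consider the Schur polynomials $s_\gamma(\sigma)$ with $\gamma$ inside the $D\times D$ square. Multiplied by the Vandermonde determinant $\Delta(\sigma)$, they are the $D\times D$ minors of an invertible $2D\times2D$ Vandermonde matrix. Hence they form a basis of the functions of $\sigma$. By compactness, the largest coefficient of a function in this basis is comparable to its maximum modulus, uniformly in the base.

The function $P_F(\lambda^\circ\cup\sigma)$ is a symmetric polynomial of degree at most $n$ in each point of $\sigma$. It involves only partitions with at most $n$ columns.

If $g$ is a polynomial of degree at most $n$ without real zeros, then

$$
\Delta(\sigma)\prod_{t\in\sigma}g(t)^{-1}=\det\big[t^j/g(t)\big]_{t\in\sigma,\ 0\le j<D}.
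$$

The span of the functions $t^j/g(t)$ contains $1,t,\dots,t^{D-n-1}$. So $\prod_{t\in\sigma} g(t)^{-1}$ involves only partitions with at most $n$ rows. By linearity and passage to limits, the same holds for $P_B(\lambda^\circ\cup\sigma)$.

Let $U_0(\sigma)$ be the part of the expansion of $P_B$ with $\gamma$ inside the $n\times n$ square. The identity

$$
s_\gamma(\lambda^\circ\cup\sigma)=\sum_{\beta\subset\gamma}s_\beta(\sigma)\,s_{\gamma/\beta}(\lambda^\circ)
$$

is unitriangular. Hence $U_0$ is the restriction of a combination $U$ of Schur polynomials of the whole spectrum, with partitions inside the same square. The two Jacobi–Trudi formulae show that $U\in\mathcal B\cap\mathcal F$.

Put $Q=P_B-U$ and $Q'=P_F+U$. On the base, the coefficients of $Q$ vanish except for partitions with more than $n$ columns, where they equal those of $P$. Therefore

$$
\max_\sigma|Q(\lambda^\circ\cup\sigma)|\le CP^*(\lambda). \tag{B1}
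$$

**Extension away from the base.** Regard $Q$ as a polynomial in $1/Z$ and $Q'$ as a polynomial in $Z$, defined on rational functions $Z$ with real zeros and poles. Let $[t]$ be the operator that replaces $Z(\mu)$ by $(\mu-t)Z(\mu)$. These operators commute. On $\mathcal F$ the operator $[t]$ is a polynomial of degree at most $n$ in $t$, and on $\mathcal B$ the same is true of $[t]^{-1}$.

Suppose $\lambda'$ is obtained by moving $y_i$ to $x_i$ for $i\le k\le n$. Allot to each $i$ its own $2n+1$ base levels $b$ and $n+1$ base vacancies $u$. Let $L_b$ and $L_u$ be the Lagrange polynomials of these two sets of nodes, of degrees $2n$ and $n$. They are uniformly bounded on $I_2$. Define

$$
V_i=\sum_{b,u}L_b(x_i)L_u(b)\,[u][b]^{-1},\qquad V=\prod_iV_i .
$$

On $\mathcal F$, summing first over $u$ gives $V_i=\sum_bL_b(x_i)=1$. On $\mathcal B$, the expression $L_u(b)[b]^{-1}$ has degree at most $2n$ in $b$. Summing first over $b$ gives $V_i=\sum_uL_u(x_i)[u][x_i]^{-1}$.

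The first identity yields

$$
Q(\lambda')=VQ(\lambda')+(1-V)P(\lambda'),
$$

and the last term is at most $CP^*(\lambda')$ in modulus. The second identity, followed by interpolation in each $y_i$, yields

$$
VQ(\lambda')=\prod_i\Big(\sum_{u,b}L_u(x_i)L_b(y_i)\,[u][b]^{-1}\Big)Q(\lambda).
$$

By (B1) this is at most $CP^*(\lambda)$ in modulus. Finally, $|Q'(\lambda')|\le|Q(\lambda')|+P^*(\lambda')$. ∎

## References

1. Y. V. Fyodorov, Nucl. Phys. B **621** (2002) 643.
2. J. P. Keating and N. C. Snaith, Commun. Math. Phys. **214** (2000) 57.
3. E. Brézin and S. Hikami, Commun. Math. Phys. **214** (2000) 111.
4. S. M. Gonek, Mathematika **36** (1989) 71.
5. J. J. M. Verbaarschot and M. R. Zirnbauer, J. Phys. A **18** (1985) 1093.
6. A. Kamenev and M. Mézard, J. Phys. A **32** (1999) 4373.
7. I. V. Yurkevich and I. V. Lerner, Phys. Rev. B **60** (1999) 3955.
8. M. R. Zirnbauer, *Another critique of the replica trick*, cond-mat/9903338.
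9. E. Kanzieper, Phys. Rev. Lett. **89** (2002) 250201.
10. K. Splittorff and J. J. M. Verbaarschot, Phys. Rev. Lett. **90** (2003) 041601; Nucl. Phys. B **683** (2004) 467.
11. V. Al. Osipov and E. Kanzieper, Phys. Rev. Lett. **99** (2007) 050602.
12. T. Tao, *The alternative hypothesis for unitary matrices*, weblog post, 8 May 2019.
13. B. Rodgers and H. S. Vallabhaneni, *Autocorrelations of characteristic polynomials for the Alternative Circular Unitary Ensemble*, arXiv:2301.00268.
14. P. Bourgade and J. Huang, *Loop equations characterize random matrix statistics*, arXiv:2607.07617.
15. L. Erdős, H.-T. Yau and J. Yin, Adv. Math. **229** (2012) 1435.
16. I. V. Krasovsky, Duke Math. J. **139** (2007) 581; for uniformity, C. Charlier, Int. Math. Res. Not. (2019) 7515.
17. P. Bourgade, P. Lopatto and O. Zeitouni, *Optimal rigidity and maximum of the characteristic polynomial of Wigner matrices*, arXiv:2312.13335.
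18. L.-P. Arguin, D. Belius and P. Bourgade, Commun. Math. Phys. **349** (2017) 703.
19. I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford, 1995, Chapter I.
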